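\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{restated}{Theorem 1.1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hyp}{\mathbb H^2}
\newcommand{\CC}{\mathcal C}
\newcommand{\CP}{\mathcal P}
\newcommand{\CT}{\mathcal T}
\newcommand{\CM}{\mathcal M}
\newcommand{\CE}{\mathcal E}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Stab}{Stab}

\title[Rank of Surface Bundles]{Rank of Surface Bundles with \\ Monodromy of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The rank of a group is the least cardinality of a generating set. The fundamental group of a surface bundle can be generated by treating the fiber and the base separately, and one expects this to be optimal when the monodromy is complicated. Souto \cite{So} and Biringer \cite{Bi} confirmed the expectation for large classes of bundles over the circle, using the geometry of hyperbolic $3$-manifolds. We give a criterion that applies over a base of any rank and is linear in that rank and in the genus.

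Let $\Sigma_g$ be the closed orientable surface of genus $g\geq 2$ and let $\pi=\pi_1(\Sigma_g)$. We identify $\pi$ with its group of inner automorphisms and $\Out(\pi)$ with the extended mapping class group. The preimage $E_\Delta\leq\Aut(\pi)$ of a subgroup $\Delta\leq\Out(\pi)$ is an extension
$$1\to\pi\to E_\Delta\to\Delta\to 1 .$$
It is the fundamental group of any $\Sigma_g$-bundle whose monodromy representation is an isomorphism onto $\Delta$, and $\rank(E_\Delta)\leq 2g+\rank(\Delta)$. The \emph{translation distance} of a mapping class or an automorphism $\phi$ is $\ell(\phi)=\min_v d(v,\phi(v))$, where $v$ ranges over the vertices of the curve graph $\CC$ of $\Sigma_g$. Here is our main result.

\begin{theorem}\label{main}
There is a constant $C$, independent of $g$ and $n$, with the following property. If $\Delta\leq\Out(\pi)$ has rank $n\geq1$ and $\ell(\phi)\geq C(g+n)$ for all $\phi\in\Delta\setminus\{1\}$, then
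$$\rank(E_\Delta)=2g+n .$$
Moreover, every generating tuple of this size is Nielsen equivalent to one in which $2g$ of the entries generate $\pi$.
\end{theorem}

Biringer \cite{Bi} proved that for fixed $g$ and $\epsilon$, all but finitely many $\epsilon$-thick hyperbolic mapping tori $M_\phi$ have rank $2g+1$. Biringer and Souto \cite{BiS} replaced thickness by the condition that $\ell(\phi)$ exceed an unspecified function of $g$. Both results concern $n=1$. For $n>1$ the closest result is due to Dowdall and Taylor \cite{DT}. They obtain the conclusion of Theorem \ref{main} when $\Delta$ lies in a fixed convex cocompact group $\Gamma$ and its nontrivial elements have conjugacy length above a threshold depending on $\Gamma$ and $n$. Fixing $\Gamma$ plays the role of thickness. Theorem \ref{main} removes it and makes the threshold linear.

Groups whose translation distances are large enough in terms of their rank are free \cite{KW1}, so the examples to keep in mind are bundles over graphs. We do not use this fact. Theorem \ref{main} will follow from a statement about arbitrary subgroups of $\Aut(\pi)$.

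\begin{theorem}\label{subgroups}
There is a constant $C$, independent of $g$ and $k$, with the following property. Suppose that $G\leq\Aut(\pi)$ is generated by a $k$-tuple and that $\ell(\phi)\geq Ck$ for all $\phi\in G\setminus\pi$. Then either $G$ is free, or the tuple is Nielsen equivalent to one in which some of the entries generate a finite index subgroup of $\pi$.
\end{theorem}

The linear bound has the optimal order whenever $8\leq k\leq 2g$, however large the genus is.

\begin{theorem}\label{examples}
For all $g\geq2$ and $k\geq3$ there is a homeomorphism $\phi$ of $\Sigma_g$ with $\rank(\pi_1(M_\phi))\leq k$ and $\ell(\phi^i)\geq |i|(k-7)$ for all $i$.
\end{theorem}

Bachman and Schleimer \cite{BaS} showed that $M_\phi$ has Heegaard genus $2g+1$ once $\ell(\phi)\geq4g$, and it is suggested in \cite{Bi} that a bound like $\ell(\phi)\geq 2g+1$ should force rank $2g+1$. Theorem \ref{examples} shows that no threshold below $2g-6$ can do so. We do not determine the best coefficient of $g$. Nor do we show that the term $n$ in Theorem \ref{main} is needed; perhaps it can be replaced by $\log n$.

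Here is the idea of the proof. When $n>1$ there is no hyperbolic $3$-manifold to work in, so we use the action of $\Aut(\pi)$ on the curve graph of the once-punctured surface, which projects to $\CC$. Following White \cite{Wh}, we represent a generating tuple by a graph of least length. As in \cite{Bi}, we then build the graph up one edge at a time, always adding an edge whose ends have nearby hulls. The new point is that, as long as a piece of the graph carries an infinite index subgroup of $\pi$, its hull projects to a set of diameter $O(k)$ in $\CC$. This is a uniform, quantitative substitute for the theorems of Scott--Swarup \cite{SS} and Dowdall--Kent--Leininger \cite{DKL} used in \cite{DT}. So no piece can run around a loop in the base before some piece has generated a finite index subgroup of $\pi$.

Section \ref{prelims} sets up the geometry of the punctured curve graph, and Section \ref{gapsection} contains the main estimate on infinite index subgroups. Carrier graphs are introduced in Section \ref{carriers}. Theorems \ref{main} and \ref{subgroups} are proved in Section \ref{proofs}, and Theorem \ref{examples} in Section \ref{examplesection}. An appendix proves the version of the chain argument of \cite{Bi} that we need.

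\section{Preliminaries}\label{prelims}

A constant is \emph{universal} if it depends on nothing, in particular not on $g$. The letter $C$ and the notation $O(\cdot)$ refer to universal constants, which may change from line to line. We write $a\preceq b$ if $a\leq b+C$, and $a\approx b$ if $a\preceq b\preceq a$.

\subsection{The Punctured Curve Graph}
Fix a hyperbolic metric on $\Sigma_g$, so that $\pi$ acts on $\Hyp$. A \emph{curve} is a simple closed geodesic. The lifts of a curve $v$ cut $\Hyp$ into open convex \emph{$v$-regions}, which are the vertices of the dual tree $\CT_v$. A point of $\Hyp$ is \emph{generic} if it lies on no lift of any curve. On a segment with generic endpoints, all but countably many points are generic.

\begin{definition}
The graph $\CP$ has a vertex $(v,R)$ for each curve $v$ and each $v$-region $R$. Two vertices $(v,R)$ and $(v',R')$ are adjacent if $v$ and $v'$ are disjoint and $R\cap R'\neq\emptyset$. We write $(v,x)$ for $(v,R)$ when $x\in R$, and we set $\Pi(v,R)=v$.
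\end{definition}

The group $\Aut(\pi)$ acts on $\CP$, with $h\in\pi$ acting by $(v,x)\mapsto(v,hx)$. The map $\Pi:\CP\to\CC$ is equivariant and $1$-Lipschitz. For generic $x$, the \emph{section} $v\mapsto(v,x)$ is an isometric embedding of $\CC$.

By Kent--Leininger--Schleimer \cite[Theorem 7.1]{KLS}, the curve graph of the once-punctured surface is obtained from $\CP$ by adding the edges of the trees $\CT_v$. The endpoints of such an edge are at distance $2$ in $\CP$. Curve graphs are uniformly hyperbolic \cite{Ao,Bo,CRS,HPW}, so $\CC$ and $\CP$ are $\delta$-hyperbolic for a universal integer $\delta$.

The next lemma is a form of the retraction of Leininger--Mj--Schleimer \cite[Proposition 3.1]{LMS}.

\begin{lemma}[Straight Geodesics]\label{straight}
Let $x,y$ be generic and let $v,v'$ be curves. There are curves $v_0,\dots,v_r$ and generic points $x=x_0,\dots,x_{r+1}=y$, in weakly increasing order along $[x,y]$, such that $(v_i,x_i)=(v_i,x_{i+1})$ and these vertices form a geodesic from $(v,x)$ to $(v',y)$.
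\end{lemma}

We call such a geodesic \emph{straight}. It has a vertex of the form $(u,w)$ for every generic $w\in[x,y]$.

\begin{proof}
Take any geodesic $(v_0,R_0),\dots,(v_r,R_r)$ with the given endpoints. For $1\leq i\leq r$, consider the tree dual to the lifts of $v_{i-1}\cup v_i$. The median of $R_{i-1}\cap R_i$ and the regions containing $x$ and $y$ meets $[x,y]$; choose a generic $w_i\in[x,y]$ in it. Put $w_0=x$ and $w_{r+1}=y$. Collapsing edges of a tree preserves medians, so $w_i$ and $w_{i+1}$ lie in the same $v_i$-region.

Let $x_i$ be the one of $w_0,\dots,w_i$ farthest from $x$. Then $[x_i,x_{i+1}]$ is a point or lies in $[w_i,w_{i+1}]$. So the vertices $(v_i,x_i)=(v_i,x_{i+1})$ form a path of length $r$ with the required endpoints.
\end{proof}

Let $h\in\pi\setminus\{1\}$. A generic point $z$ is \emph{central} for $h$ and $v$ if its $v$-region is fixed by $h$ or lies on the axis of $h$ in $\CT_v$. Given two curves, there is a point that is central for both: take $z$ near a point of the axis of $h$ in $\Hyp$ that lies on no lift of either curve, other than possibly the axis itself.

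If $z$ is central and $x$ is generic, then either $(v,z)=(v,hz)$, or the $v$-region of $z$ meets $[x,hx]$ after $x$ is replaced by some $h^ix$. It follows that
\begin{equation}\label{central}
d\big((v,z),(v,hz)\big)\leq 2\,d\big((v,x),(v,hx)\big).
\end{equation}
Indeed, a straight geodesic from $(v,x)$ to $(v,hx)$ has a vertex $(u,w)$ with $(v,w)=(v,z)$. Suppose it lies at distances $a$ and $b$ from the two ends. Then $d(u,v)\leq\min\{a,b\}$, so $(v,z)$ is within $2a$ of $(v,x)$ and within $2b$ of $(v,hx)$. Translating the first estimate by $h$ gives \eqref{central}.

A \emph{bicorn} between curves $v$ and $v'$ is one of these two curves, or a simple closed curve made of an arc of $v$ and an arc of $v'$. The set of bicorns is at universally bounded Hausdorff distance from any geodesic $[v,v']\subset\CC$, by Przytycki--Sisto \cite[\S2]{PS} and \cite[Proposition 3.1]{Bo}. We also use Hempel's bound $d\leq 2+2\log_2 i$ for two curves with intersection number $i\geq1$ \cite{He}. The surgeries in the next proof are modeled on \cite{PS}.

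\begin{lemma}[Acylindricity]\label{acyl}
For every $L$ there is an $L'$, independent of $g$, such that if $h\in\pi\setminus\{1\}$ moves each of two vertices $q,q'\in\CP$ by at most $L$, then $d(\Pi q,\Pi q')\leq L'$.
\end{lemma}

\begin{proof}
Put $v=\Pi q$ and $v'=\Pi q'$, and assume that $d(v,v')\geq4L+3$. Choose $z$ central for both curves, perturbed so that the projection of $[z,hz]$ avoids $v\cap v'$. By \eqref{central} and Lemma \ref{straight}, $[z,hz]$ is a union of at most $4L+2$ segments, each of which projects to a path $s$ missing a curve $u$ within $2L$ of $v$ and a curve $u'$ within $2L$ of $v'$. As $u$ and $u'$ fill, $s$ is an embedded arc.

Let $c=a\cup a'$ be a bicorn, with $a\subset v$ and $a'\subset v'$. We claim that if $s$ meets $c$ three times, then $c$ is within $2L+C$ of $v$ or of $v'$. After possibly exchanging $v$ and $v'$, there is a subarc $s_0\subset s$ that meets $a$ exactly in its two endpoints and meets $a'$ at most once. Together with a subarc $a_0\subset a$, it forms a simple closed curve $c_0$ with $i(c_0,c)\leq2$. This curve is essential because geodesics do not form bigons.

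The curve $u$ misses $s_0$. If it meets $a_0$ at most once, then $i(u,c_0)\leq1$. Otherwise an arc of $u$ between consecutive intersections with $a_0$ closes up along $a_0$ to a bicorn $c_1$ between $v$ and $u$, with $i(c_1,c_0)\leq1$. In both cases $c$ is within $C$ of $[v,u]$, which proves the claim.

The projection of $[z,hz]$ is an essential geodesic loop, so it contains an essential simple loop $c_*$. By the claim, every bicorn farther than $2L+C$ from both $v$ and $v'$ meets $c_*$ at most $8L+4$ times. All these bicorns lie in a ball whose radius depends only on $L$. Since bicorns are coarsely dense in $[v,v']$, this bounds $d(v,v')$.
\end{proof}

\subsection{Heights}
Fix curves $\alpha,\beta$ and a geodesic $\alpha=c_0,c_1,\dots,c_D=\beta$ in $\CC$. The \emph{height} $\tau(v)\in[0,D]$ of a curve is the index of some nearest vertex $c_i$. For $q\in\CP$, put $\tau(q)=\tau(\Pi q)$. By hyperbolicity, $|\tau(v)-\tau(v')|\preceq d(v,v')$, and along a geodesic $[v,v']\subset\CC$ the height stays between $\tau(v)$ and $\tau(v')$ up to a universal error.

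For $q,q'\in\CP$, let $\tau^+(q,q')$ and $\tau^-(q,q')$ be the largest and smallest heights on geodesics from $q$ to $q'$. Any one such geodesic attains both up to a universal error. Thin triangles give
\begin{equation}\label{ultra}
\tau^+(q,q'')\preceq\max\{\tau^+(q,q'),\tau^+(q',q'')\}.
\end{equation}
Define
$$\lambda(x,y)=\tau^+\big((\alpha,x),(\alpha,y)\big),\qquad \mu(x,y)=\tau^-\big((\beta,x),(\beta,y)\big).$$
Both functions are $\pi$-invariant. The first is defined for points off the lifts of $\alpha$, depends only on their $\alpha$-regions, and vanishes when these agree. For a segment $e=[x,y]$ we also write $\lambda(e)$ and $\mu(e)$.

Exchanging $\alpha$ and $\beta$ replaces $\tau,\tau^+,\lambda$ by $D-\tau,D-\tau^-,D-\mu$. So each statement below has a \emph{mirror} version, which we will use freely.

\begin{lemma}\label{heights}
There is a universal $\epsilon>0$ such that the following hold.
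\begin{enumerate}
\item For generic $x,y$, we have $\tau^+((v,x),(v',y))\approx\max\{\tau(v),\tau(v'),\lambda(x,y)\}$.
\item If the $\alpha$-regions of $x'$ and $y'$ meet $[x,y]$, then $\lambda(x',y')\preceq\lambda(x,y)$.
\item For any $x_0,\dots,x_r$ with $r\geq1$, we have $e^{\epsilon\lambda(x_0,x_r)}\leq2\sum_{i=1}^r e^{\epsilon\lambda(x_{i-1},x_i)}$.
\item If $z$ is central for $h$ and $\alpha$, then $\lambda(z,hz)\preceq\lambda(x,hx)$ for every $x$.
\item If $x,y$ are generic and $\lambda(x,y)+C\leq i\leq\mu(x,y)-C$ for a sufficiently large universal $C$, then $d((c_i,x),(c_i,y))\leq4\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that all points are generic. For (1), consider the quadrilateral with vertices $(v,x),(\alpha,x),(\alpha,y),(v',y)$, two of whose sides lie in sections. It is thin, and the heights on those two sides are $\preceq\tau(v)$ and $\preceq\tau(v')$.

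For (2), we may take $x',y'\in[x,y]$. A straight geodesic from $(\alpha,x)$ to $(\alpha,y)$ has vertices $(v,x')$ and $(v',y')$. Apply (1) to the subgeodesic between them.

Part (3) is Frink's inequality. Choose $\epsilon$ with $e^{2\epsilon C}\leq2$ for the constant $C$ in \eqref{ultra}, and induct on $r$. Let $S$ be the sum. Pick $i$ so that the terms before the $i$th add up to at most $S/2$, as do those after it. Then $e^{\epsilon\lambda}\leq S$ for each of the pairs $(x_0,x_{i-1})$, $(x_{i-1},x_i)$ and $(x_i,x_r)$. Now apply \eqref{ultra} twice.

For (4), we may assume that the region of $z$ meets $[x,hx]$. Then $\lambda(z,hx)$ and $\lambda(hx,hz)=\lambda(x,z)$ are $\preceq\lambda(x,hx)$ by (2), and we apply \eqref{ultra}.

For (5), consider the quadrilateral $(\alpha,x),(\beta,x),(\beta,y),(\alpha,y)$. The point $(c_i,x)$ lies on its first side. Its height prevents it from being $2\delta$-close to the second or fourth side. So it is $2\delta$-close to some $(c_{i'},y)$, and then $|i-i'|\leq2\delta$.
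\end{proof}

\begin{lemma}\label{margulis}
If $h\in\pi\setminus\{1\}$ and $d(q,hq)\leq L$, then for every vertex $o\in\CP$ the difference $\tau^+(o,q)-\tau^+(o,ho)$ is bounded above in terms of $L$ alone.
\end{lemma}

\begin{proof}
Let $y$ be the last vertex of $[o,q]$ within $2\delta$ of $[o,ho]$. The heights on $[o,y]$ are $\preceq\tau^+(o,ho)$. Each later vertex is $2\delta$-close to $[q,hq]$ or to $h[o,q]$, and in either case $h$ moves it by at most $3L+C$. By Lemma \ref{acyl}, these later vertices have heights within a bounded distance of $\tau(y)$.
\end{proof}

\section{Gaps for Infinite Index Subgroups}\label{gapsection}

We keep the curves $\alpha,\beta$ and their distance $D$. An infinite set of points determines infinitely many pairs, so the values of $\lambda$ on it could in principle fill out $[0,D]$. We show that they cannot if the set consists of a few orbits of a small infinite index subgroup.

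\begin{prop}[Gaps]\label{gaps}
For every $W>0$ there is a $K$, depending only on $W$, with the following property. Let $H\leq\pi$ have infinite index and rank at most $m$, where $m\geq1$. Let $\CM\subset\Hyp$ be a union of at most $m$ $H$-orbits of generic points, and let $\CE$ be a set of at most $m$ real numbers. If $D\geq Km$, then some interval $[j-W,j+W]\subset[0,D]$ is disjoint from $\CE$ and contains no value $\lambda(x,y)$ or $\mu(x,y)$ with $x,y\in\CM$.
\end{prop}

The proof compares the two systems of arcs that $\alpha$ and $\beta$ cut out on a core of $\Hyp/H$, somewhat as in Guirardel's construction \cite{Gu}.

\begin{proof}
The surface $\Hyp/H$ is a plane or has at most $m+1$ funnels. Add to $\CM$ the orbit of a generic point in each funnel, or three generic points in general position if $H$ is trivial. Call the points of $\CM$ \emph{marked}, and let $Y$ be their closed convex hull. Then $\bar Y=Y/H$ is a compact surface with $O(m)$ marked points and $|\chi(\bar Y)|=O(m)$. Each boundary component contains a marked point and is geodesic away from the marked points. All axes of elements of $H$ lie in the interior of $Y$.

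\smallskip
\noindent\emph{Step 1: Bands and crosscuts.}
The preimage of $\alpha$ in $\bar Y$ consists of finitely many disjoint arcs and closed curves. No arc cuts off a disc without marked points. Call two arcs parallel if they cobound a quadrilateral without marked points. By an Euler characteristic count there are $O(m)$ parallel classes.

For each class, take the quadrilateral between its outermost arcs (a single arc, if the class has one member) and thicken it slightly so that its corners are generic. We call the result an \emph{$\alpha$-band}. It has two \emph{sides}, which are geodesic segments in $\partial\bar Y$, and two \emph{ends}, which are geodesic arcs missing $\alpha$. The $\alpha$-bands are disjoint, contain no marked points, and cover all the arcs. Define \emph{$\beta$-bands} in the same way. We use the same words for lifts to $Y$.

The two sides of an $\alpha$-band $A$ have the same value of $\lambda$, which we call $\lambda(A)$. Likewise a $\beta$-band $B$ has a value $\mu(B)$.

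Let $[x,y]$ and $[x',y']$ be the sides of $B$, with $x,x'$ on the same end. Straight geodesics along these two sides both join $(\beta,x)$ to $(\beta,y)$. The first has a vertex $(v,w)$ with $\tau(v)\approx\mu(B)$, and the second has a vertex $(v',w')$ within $\delta$ of it. By Lemma \ref{heights}(1), the segment $e_B=[w,w']$ satisfies
\begin{equation}\label{crosscut}
\lambda(e_B)\preceq\mu(B).
\end{equation}
It lies in $B$ and joins the two sides; we call it the \emph{crosscut} of $B$. Similarly each $\alpha$-band $A$ has a crosscut $e_A$ with $\mu(e_A)\succeq\lambda(A)$. We make these choices in $\bar Y$ and lift them.

Subdivide $\partial\bar Y$ at the marked points, the corners of all bands, and the endpoints of all crosscuts. This gives $O(m)$ \emph{boundary segments}.

\smallskip
\noindent\emph{Step 2: Choosing $j$.}
List the following $O(m)$ numbers, with multiplicity: the elements of $\CE$; the values $\lambda(A)$ and $\mu(B)$; the values of $\lambda$ and $\mu$ on the boundary segments; and $m$ copies each of $0$ and $D$. For any real $t$ we have $\sum_{j\in\mathbb Z}e^{-\epsilon|j-t|}\leq C$. Averaging over $j=0,\dots,D$, we find $j$ such that
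\begin{equation}\label{sparse}
\sum_{t\text{ listed}}e^{-\epsilon|j-t|}\leq\frac CK=:e^{-\epsilon V}.
\end{equation}
Every listed number is at distance at least $V$ from $j$. By taking $K$ large, we may assume that $V$ exceeds $W$ by as large a universal constant as we like.

Call $A$ \emph{heavy} if $\lambda(A)>j$, and $B$ \emph{heavy} if $\mu(B)<j$. Remove the heavy $\alpha$-bands from $Y$, and cut what remains along the crosscuts of the heavy $\beta$-bands. The closures of the components are the \emph{$\alpha$-pieces}. They are convex, since all cuts are made along chords of $Y$. Define \emph{$\beta$-pieces} by the mirror construction.

The quotient of the disjoint union of the $\alpha$-pieces by $H$ is a compact surface. Its boundary is made of geodesic segments of three kinds.
\begin{itemize}
\item Parts of crosscuts $e_B$ with $B$ heavy. By \eqref{crosscut} and Lemma \ref{heights}(2), $e_B$ cannot cross a heavy $\alpha$-band from end to end. So it meets such bands only in an initial and a terminal subsegment. It therefore contributes at most one segment, which appears twice and has $\lambda\preceq\mu(B)<j$.
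\item Parts of ends of heavy $\alpha$-bands. By the previous item there are $O(m)$ of these, and they have $\lambda=0$.
\item Boundary segments outside the heavy $\alpha$-bands. Each one misses $\alpha$ or lies in a side of a band $A$ with $\lambda(A)\leq j-V$. So its value of $\lambda$, which is listed, is less than $j$.
\end{itemize}
By \eqref{sparse}, the sum of $e^{\epsilon(\lambda-j)}$ over all these segments is at most $Ce^{-\epsilon V}$. Lemma \ref{heights}(3) now shows:
\begin{equation}\label{boundary}
\parbox{0.8\textwidth}{if $x$ and $y$ are joined by a path in the boundary of an $\alpha$-piece whose projection runs over each of these segments at most once, then $\lambda(x,y)\preceq j-V$.}
\end{equation}

\smallskip
\noindent\emph{Step 3: The pieces are small.}
We first show that every $\alpha$-piece $P$ has trivial stabilizer in $H$. If the axis of an element of $H$ meets a band, then it crosses the band from end to end, and so it meets the crosscut. Hence an axis lies in an $\alpha$-piece if and only if it misses all heavy bands of both kinds. Two such axes lie in the same $\alpha$-piece if and only if no heavy band separates them. The same criteria apply to $\beta$-pieces.

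The nontrivial elements of $\Stab(P)$ are those whose axes lie in $P$. So if $H'=\Stab(P)$ is nontrivial, it is also the stabilizer of a $\beta$-piece $P'$. Both $P/H'$ and $P'/H'$ are compact convex cores for $\Hyp/H'$. Thus some $h\in H'\setminus\{1\}$ is represented by a boundary component of each. By \eqref{boundary} and its mirror, there are points $x,x'$ with
$$\lambda(x,hx)\preceq j-V,\qquad\mu(x',hx')\succeq j+V .$$
By Lemma \ref{heights}(4), both inequalities hold at a single point $z$ that is central for $\alpha$ and $\beta$. By Lemma \ref{heights}(5), $h$ moves $(c_i,z)$ by at most $4\delta$ whenever $|i-j|\leq V-C$. This contradicts Lemma \ref{acyl} when $V$ is large.

So each $\alpha$-piece $P$ is a compact polygon, and \eqref{boundary} applies to any two of its vertices. An $\alpha$-region that meets $P$ is unbounded, so it meets $\partial P$. Lemma \ref{heights}(2) and \eqref{ultra} then give
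\begin{equation}\label{piece}
\lambda(x,y)\preceq j-V\quad\text{for all generic }x,y\in P .
\end{equation}

\smallskip
\noindent\emph{Step 4: The gap.}
Let $x,y\in\CM$. If $[x,y]$ meets a heavy $\alpha$-band, it crosses that band from end to end. Then $\lambda(x,y)\succeq j+V$ by Lemma \ref{heights}(2). Suppose that it meets none. We will show that $\lambda(x,y)\preceq j-V$.

Let $\gamma$ be a straight geodesic from $(\alpha,x)$ to $(\alpha,y)$. Let $B_1,\dots,B_r$ be the heavy $\beta$-bands that $[x,y]$ crosses, in order. Choose generic points $w,w'\in[x,y]\cap B_l$ in the same $\beta$-regions as the two ends of $B_l$, so that $\mu(w,w')=\mu(B_l)$. The geodesic $\gamma$ has vertices $(v,w)$ and $(v',w')$. By the mirror of Lemma \ref{heights}(1), between them it has a vertex
$$q_l=(v_l,w_l),\qquad w_l\in[x,y]\cap B_l,\qquad\tau(v_l)\preceq\mu(B_l)\leq j-V .$$
Put $w_0=x$, $w_{r+1}=y$, $q_0=(\alpha,x)$ and $q_{r+1}=(\alpha,y)$.

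The segment $[w_l,w_{l+1}]$ meets no heavy $\alpha$-band and at most two heavy $\beta$-bands. So it lies in at most three consecutive $\alpha$-pieces, and $\lambda(w_l,w_{l+1})\preceq j-V$ by \eqref{piece} and \eqref{ultra}. By Lemma \ref{heights}(1), the heights on $\gamma$ between $q_l$ and $q_{l+1}$ are $\preceq j-V$. These subgeodesics cover $\gamma$, and the error does not depend on $r$. Hence $\lambda(x,y)\preceq j-V$.

We have shown that $|\lambda(x,y)-j|\succeq V$ for all $x,y\in\CM$. The mirror argument gives the same for $\mu$. Since $0$, $D$ and the elements of $\CE$ were listed, the proposition follows.
\end{proof}

\section{Carrier Graphs}\label{carriers}

A $k$-tuple generating $G\leq\Aut(\pi)$ is the same as a surjection $\vartheta:F\to G$ from the free group of rank $k$. Nielsen equivalence corresponds to a change of basis in $F$.

\begin{definition}
A \emph{carrier graph} for $\vartheta$ consists of a free action of $F$ on a tree $\tilde X$ with finite quotient $X$, and a $\vartheta$-equivariant map $f:\tilde X\to\CP$ sending vertices to vertices and edges to possibly constant geodesics. Its \emph{length} is the sum of the lengths of these geodesics over the edges of $X$.
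\end{definition}

Lengths are integers, so there is a carrier graph of least length. We choose one with as few edges as possible and call it \emph{minimal}. It has no vertices of valence one. It also has none of valence two, unless it is a single loop. So it has at most $2k$ vertices.

Let $Z\subset X$ be a subgraph containing all the vertices. A \emph{cluster} of $Z$ is a component $T$ of its preimage in $\tilde X$. The stabilizer of $T$ is a free factor of $F$, and we put $H_T=\vartheta(\Stab(T))$. Given a constant $L_0$, let
$$\Omega_T=\{f(z):z\text{ a vertex of }T\}\cup\{q\in\CP: d(q,hq)\leq L_0\text{ for some }h\in H_T\setminus\{1\}\}.$$
The \emph{hull} $Q_T$ is the set of vertices on geodesics joining points of $\Omega_T$. It is a coarse version of the thick convex hull of \cite{Bi}; see also \cite{KW2}.

\begin{prop}[Close Edges]\label{close}
There are universal constants $L_0$ and $L_1$ such that, for every minimal carrier graph and every such subgraph $Z$, one of the following holds.
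\begin{enumerate}
\item Some edge of $X$ outside $Z$ is \emph{close}: its lifts join clusters $T,T'$ with $d(Q_T,Q_{T'})\leq L_1$.
\item $G$ is the free product of a free group and one group $H_T$ for each component of $Z$.
\end{enumerate}
\end{prop}

This adapts the argument of Souto written out in \cite[Appendix A]{Bi}. Kapovich and Weidmann \cite{KW2} prove a related statement with constants depending on $k$. Since we need universal constants, we give a proof in Appendix \ref{appendix}.

\section{Proof of Theorem \ref{main}}\label{proofs}

Fix a minimal carrier graph for $\vartheta:F\to G$. A \emph{chain} is a sequence of subgraphs $Z_0\subset\dots\subset Z_i$ in which $Z_0$ is the vertex set of $X$ and each $Z_{l+1}$ is obtained from $Z_l$ by adding an edge that is close for $Z_l$.

\begin{prop}[Hulls Have Small Shadows]\label{shadow}
There is a universal $K_0$ such that if $T$ is a cluster of the last term of a chain and $H_T$ is an infinite index subgroup of $\pi$, then $\diam\Pi(Q_T)\leq K_0k$.
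\end{prop}

\begin{proof}
Let $W$ be a universal constant, large compared with the errors below, none of which depends on $W$. Let $K$ be given by Proposition \ref{gaps}. Suppose that $\alpha,\beta\in\Pi(Q_T)$ are at distance $D\geq2Kk$, and define heights using a geodesic between them.

For each vertex $z$ of $T$, choose a generic point $x_z$ with $f(z)=(\Pi f(z),x_z)$. We can do so equivariantly for $\Stab(T)$. The $x_z$ form at most $2k$ orbits of $H_T$, and $\rank(H_T)\leq k$. Since $\pi$ acts trivially on $\CC$, the heights $\tau(f(z))$ take at most $2k$ values. Apply Proposition \ref{gaps} to these data to obtain $j$. By Lemma \ref{heights}(1),
\begin{equation}\label{vertexgap}
\big|\tau^{\pm}(f(z),f(z'))-j\big|\succeq W\quad\text{for all vertices }z,z'\text{ of }T .
\end{equation}
Together with \eqref{ultra}, this shows that the relation $\tau^+(f(z),f(z'))<j$ is transitive on the vertices of $T$. So is the relation $\tau^-(f(z),f(z'))>j$.

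Let $T'\subset T$ be a cluster of some $Z_l$. Call $T'$ \emph{low} if all pairs of its vertices, equal or not, satisfy the first relation. Call it \emph{high} if they all satisfy the second. If $T'$ is low, then
\begin{equation}\label{lowhull}
\tau^+(f(z),q)\preceq j-W\quad\text{for all vertices }z\in T'\text{ and all }q\in Q_{T'} .
\end{equation}
Indeed, for $q\in\Omega_{T'}$ this follows from \eqref{vertexgap} and Lemma \ref{margulis}, and it extends to $Q_{T'}$ by thinness of triangles. The mirror inequality holds if $T'$ is high.

We show by induction on $l$ that every cluster of $Z_l$ in $T$ is low or high. For $l=0$ the clusters are single vertices and this is clear. Suppose that a lift of the next edge joins clusters $T',T''\subset T$ of $Z_l$, and that $T'$ is low. Choose $q'\in Q_{T'}$ and $q''\in Q_{T''}$ with $d(q',q'')\leq L_1$. By \eqref{lowhull}, $\tau(q'')\preceq j-W$. So $T''$ is not high, and is therefore low. Applying \eqref{lowhull} to both clusters and using \eqref{ultra}, we see that vertices $z'\in T'$ and $z''\in T''$ satisfy $\tau^+(f(z'),f(z''))<j$. The case where $T'$ is high is the mirror image. Transitivity completes the inductive step.

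Thus $T$ itself is low or high. By \eqref{lowhull} and its mirror, the heights on $Q_T$ are either all less than $j$ or all greater than $j$. But $Q_T$ has vertices of heights $0$ and $D$. This contradiction shows that $K_0=2K$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subgroups}]
Take $C>K_0+L_1$ and assume that $G$ is not free. We build a chain, starting from $Z_0$, whose clusters have trivial groups.

Suppose that all clusters of $Z_i$ have groups of infinite index in $\pi$. These groups are free, so the second alternative of Proposition \ref{close} is impossible. Add a close edge to obtain $Z_{i+1}$. We claim that all clusters of $Z_{i+1}$ still have groups contained in $\pi$.

Let a lift of the new edge join $T$ to $T'$. If $T$ and $T'$ lie over different components of $Z_i$, then the new group is generated by $H_T$ and $H_{T'}$, and the claim is clear. Otherwise $T'=\gamma T$ for some $\gamma\in F$, and the new group is generated by $H_T$ and $\phi=\vartheta(\gamma)$. As $Q_{T'}=\phi(Q_T)$, there are $q,q'\in Q_T$ with $d(q,\phi q')\leq L_1$. By Proposition \ref{shadow},
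$$\ell(\phi)\leq d(\Pi q',\phi\,\Pi q')\leq K_0k+L_1<Ck .$$
Hence $\phi\in\pi$, proving the claim.

Since $X$ is finite, we eventually reach a cluster $T$ for which $H_T$ has finite index in $\pi$. Extending a basis of the free factor $\Stab(T)$ to a basis of $F$ gives the required tuple.
\end{proof}

We can now prove the main result.

\begin{restated}
There is a universal $C$ such that if $\Delta\leq\Out(\pi)$ has rank $n\geq1$ and $\ell(\phi)\geq C(g+n)$ for all $\phi\in\Delta\setminus\{1\}$, then $\rank(E_\Delta)=2g+n$. Every generating tuple of this size is Nielsen equivalent to one in which $2g$ of the entries generate $\pi$.
\end{restated}

\begin{proof}
Let $C$ be twice the constant of Theorem \ref{subgroups}, and take a generating tuple for $E_\Delta$ of size $k\leq2g+n$. The group $E_\Delta$ contains $\pi$, so it is not free. After a Nielsen equivalence, some $a$ of the entries therefore generate a finite index subgroup of $\pi$. This forces $a\geq2g$, with equality only if the subgroup is $\pi$. The remaining entries project to generators of $\Delta$, so $k-a\geq n$. Hence $k=2g+n$ and $a=2g$.
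\end{proof}

When $\Delta=\langle\phi\rangle$ it suffices to check the hypothesis on $\phi$ itself, after increasing $C$. This is because $\ell(\phi^i)\geq|i|(\ell(\phi)-O(\delta))$ in a $\delta$-hyperbolic graph.

\section{Bundles of Small Rank}\label{examplesection}

We prove Theorem \ref{examples}. Write $T_c$ for the Dehn twist about $c$ and $d_c$ for the annular projection distance. The following standard consequence of the Bounded Geodesic Image Theorem \cite[Theorem 3.1]{MM} supplies our lower bounds.

\begin{lemma}\label{twisting}
Let $c_0,\dots,c_r$ be curves with $d(c_{i-1},c_i)\geq3$ for all $i$. If $d_{c_i}(c_{i-1},c_{i+1})$ is sufficiently large in terms of $g$ for $0<i<r$, then
$$d(c_0,c_r)\geq2+\sum_{i=1}^r\big(d(c_{i-1},c_i)-2\big).$$
\end{lemma}

\begin{proof}
The theorem cited gives a $b$ such that if no vertex of a geodesic $[u,u']$ is within distance $1$ of $c$, then $d_c(u,u')\leq b$. We prove by induction that
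$$d(c_0,c_{i+1})\geq d(c_0,c_i)+d(c_i,c_{i+1})-2 .$$
We may assume that $d(c_0,c_i)>d(c_0,c_{i-1})$. Then no vertex of $[c_0,c_{i-1}]$ is within $1$ of $c_i$, since such a vertex would be at least $2$ away from $c_{i-1}$. So $d_{c_i}(c_0,c_{i-1})\leq b$, and hence $d_{c_i}(c_0,c_{i+1})>b$. Thus $[c_0,c_{i+1}]$ passes within $1$ of $c_i$, which gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Let $a_1,b_1,\dots,a_g,b_g$ be standard generators of $\pi$, and put $\pi_s=\langle a_i,b_i:i\leq s\rangle$. These are the fundamental groups of nested subsurfaces $S_1\subset\dots\subset S_g=\Sigma_g$ containing the basepoint, where $S_s$ has genus $s$ and connected boundary for $s<g$. Put $w=\partial S_1$. Let $\rho$ be the automorphism that raises all indices by $1$ modulo $g$. Then
$$\pi_{s+1}=\langle\pi_1,\rho(\pi_s)\rangle\quad(s<g),\qquad d(w,\rho w)\leq1 .$$
The mapping torus of $\rho$ has rank at most $3$, which settles the case $k\leq7$. So assume that $m=k-3\geq5$.

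Choose a curve $c$ with $i(c,\partial S_s)=2$ for all $s<g$. Let $c'$ be its image under a high power of a map that preserves each $\partial S_s$ and is pseudo-Anosov on each complementary component. Then $c$ and $c'$ fill. Indeed, a curve disjoint from both is not one of the $\partial S_s$, so it cuts some complementary component, where its projection would be close to the projections of both $c$ and $c'$. Also $c$ and $c'$ are within distance $2$ of $w$, since each meets $S_1$ in a single arc.

Let $u$ be $c$ or $c'$, and let $y_u\in\pi$ be obtained by joining $u$ to the basepoint inside $S_1$. For every $s<g$ the intersection $u\cap S_s$ is one arc, and a loop in $S_s$ can cross $u$ only on that arc. Therefore
$$T_u^N(\pi_s)\subset\langle\pi_s,y_u\rangle .$$
The point is that the same element $y_u$ serves for all $s$.

Let $u_0,\dots,u_{m+1}$ alternate between $c$ and $c'$. Put $\theta_0=1$, $\theta_i=T_{u_1}^N\cdots T_{u_i}^N$ and $\theta=\theta_m$. With $y_i=\theta_{i-1}(y_{u_i})$, induction gives
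\begin{equation}\label{cost}
\theta(\pi_s)\subset\langle\pi_s,y_1,\dots,y_m\rangle\quad\text{for all }s<g .
\end{equation}
For large $N$, Lemma \ref{twisting} applies to the sequence $u_0,u_1,\theta_1(u_2),\dots,\theta_m(u_{m+1})$. It gives $d(u_0,\theta u_{m+1})\geq m+3$. Hence $d(w,\theta w)\geq m-1$ and $d(\rho w,\theta w)\geq m-2$.

Now set $\phi=\rho\,T_w^{N'}\theta^{-1}$, which is conjugate to $\psi=\theta^{-1}\rho\,T_w^{N'}$. Consecutive curves $\psi^i(w)$ are at distance at least $m-2\geq3$. The curve $\psi(w)$ does not depend on $N'$, while $\psi^{-1}(w)=T_w^{-N'}\rho^{-1}\theta(w)$. So for large $N'$ Lemma \ref{twisting} gives $d(w,\psi^iw)\geq|i|(m-4)$. Translation distance is at least stable translation length, so $\ell(\phi^i)\geq|i|(m-4)=|i|(k-7)$.

Finally, let $t$ be the stable letter of $\pi_1(M_\phi)=\pi\rtimes_\phi\mathbb Z$, and let $G=\langle t,a_1,b_1,y_1,\dots,y_m\rangle$. Suppose that $\pi_s\subset G$ for some $s<g$. By \eqref{cost}, $G$ contains $\theta(\pi_s)$. It therefore contains
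$$\phi\theta(\pi_s)=\rho\,T_w^{N'}(\pi_s)=\rho(\pi_s),$$
and so it contains $\pi_{s+1}$. Thus $G=\pi_1(M_\phi)$, which has rank at most $m+3=k$.
\end{proof}

\appendix
\section{Close Edges}\label{appendix}

We prove Proposition \ref{close}. Whatever the value of $L_0$, a geodesic with endpoints in $Q_T$ stays within $2\delta$ of $Q_T$. So the additive errors below depend only on $\delta$. We will choose $L_0$, then a much larger integer $s$, and then $L_1$ much larger than $s$. Assume that no edge is close.

Let $e$ be an oriented edge of $\tilde X$ that leaves a cluster $T$ at the vertex $z$, and let $\bar e$ be its reverse. Let $p(e)$ be the last vertex of $f(e)$ within $3\delta+1$ of $Q_T$. For every vertex $y$ of $f(e)$ after $p(e)$,
\begin{equation}\label{escape}
d(y,Q_T)\approx d(y,p(e)).
\end{equation}
To see this, let $y'\in Q_T$ be nearest to $y$. The vertex following $p(e)$ is not $\delta$-close to $[f(z),y']$, so it is $\delta$-close to $[y',y]$.

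The part of $f(e)$ before $p(e)$ stays within a bounded distance of $Q_T$. Since $e$ is not close, $p(\bar e)$ comes after $p(e)$, at distance $\succeq L_1$. Let $m(e)=m(\bar e)$ be the midpoint between them, and let $q(e)$ be the vertex at distance $s$ after $p(e)$.

\begin{lemma}\label{turn}
Suppose that $e$ and $e'$ leave the same cluster $T$, and that $e'\neq\gamma e$ for all $\gamma\in\ker\vartheta$. Then any geodesic $[m(e),m(e')]$ passes within $2\delta$ of $q(e)$.
\end{lemma}

\begin{proof}
Consider the quadrilateral $m(e),p(e),p(e'),m(e')$. By \eqref{escape}, $q(e)$ is far from $[p(e),p(e')]$. If the lemma fails, $q(e)$ is therefore $2\delta$-close to $[p(e'),m(e')]$. Comparing distances to $Q_T$ by \eqref{escape}, we get
$$d(q(e),q(e'))\leq L_0$$
for a constant $L_0$ depending only on $\delta$. This is our choice of $L_0$.

Suppose first that $e'=\gamma e$ for some $\gamma\in F$. Then $\gamma$ stabilizes $T$, the element $h=\vartheta(\gamma)\in H_T$ is nontrivial, and $q(e')=hq(e)$. So $q(e)\in\Omega_T$, contradicting \eqref{escape}.

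Otherwise $e$ and $e'$ lie in different orbits of oriented edges. Subdivide them equivariantly at $q(e)$ and $q(e')$, and let $e_0$ and $e_0'$ be the initial segments. These project to different edges of the subdivided graph $X$, even if $e'$ is a translate of $\bar e$. So we may slide the initial point of $e_0'$ equivariantly through $T$ and then along $e_0$. We map the resulting edge to a geodesic from $q(e)$ to $q(e')$. This produces a carrier graph for $\vartheta$ in which an edge of length at least $s$ has been replaced by one of length at most $L_0$, contradicting minimality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{close}]
Collapse each component of $Z$ in $X$ to a vertex, and give that vertex the corresponding group $H_T$. Let $G^*$ be the fundamental group of this graph of groups, with trivial edge groups. Then $\vartheta$ factors as $F\to G^*\to G$, and we must show that the second map is injective.

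A nontrivial element of its kernel is not conjugate into a vertex group, so it has an axis in the Bass--Serre tree. Lift this axis to a sequence $(e_i)_{i\in\mathbb Z}$ of edges of $\tilde X$ in which $\bar e_i$ and $e_{i+1}$ leave the same cluster. The axis does not backtrack, so $\bar e_i$ and $e_{i+1}$ satisfy the hypothesis of Lemma \ref{turn}. The points $m_i=m(e_i)$ form a periodic sequence, since our element acts trivially on $\CP$.

By Lemma \ref{turn}, the geodesics $[m_i,m_{i+1}]$ and $[m_i,m_{i-1}]$ pass within $2\delta$ of $q(\bar e_i)$ and $q(e_i)$ respectively. These two points lie on opposite sides of $m_i$ on the geodesic $f(e_i)$, at distance $\succeq L_1/2-s$ from it. Hence the Gromov products $(m_{i-1}|m_{i+1})_{m_i}$ are bounded in terms of $\delta$, while $d(m_i,m_{i+1})\succeq L_1/2-s$. For large $L_1$, the local-to-global principle for broken geodesics \cite[Chapter 5]{GH} implies that $d(m_0,m_i)\to\infty$. This contradicts periodicity.
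\end{proof}

\end{document}
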